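\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The genus of index one minimal surfaces]{A short proof of the genus bound for index one minimal surfaces in spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viana's theorem that orientable embedded index one minimal surfaces in spherical space forms with large fundamental group have genus at most two. The argument consists of a single blow-up and does not use the classification of spherical space forms.
\end{abstract}
\maketitle

\section{Introduction}

In a $3$-manifold of positive Ricci curvature every closed two-sided minimal surface is unstable, so its Morse index is at least one. Surfaces of index exactly one arise from min-max theory \cite{KMN}, and their topology is very restricted. An orientable two-sided one has genus at most three \cite{Y}. This remains true in non-negative Ricci curvature \cite{Ros1}, where the Schwarz P surface in the cubic torus attains the bound \cite{Ross}. For surfaces of arbitrary index, see Caniato's recent linear estimate \cite{Ca}.

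Schoen conjectured that genus three cannot occur when the Ricci curvature is positive \cite{N}. Ros \cite{Ros2} has since found a counterexample, for a metric of positive sectional curvature on $\mathbb{RP}^3$. In constant curvature, on the other hand, Viana proved the following.

\begin{theorem}[Viana \cite{V}]\label{main}
There is an integer $p_0$ with the following property. If $M^3$ is a spherical space form with $|\pi_1(M)|\geq p_0$, then every closed orientable embedded minimal surface of index one in $M$ has genus at most two.
\end{theorem}

Our purpose is to give a simpler proof. We normalize spherical space forms to have curvature one. For a surface of genus three with second fundamental form $A$, the volume of a tubular neighbourhood gives $|\pi_1(M)|\leq\frac{\pi}{4}\max|A|^3$. Hence it is enough to prove a curvature estimate in which the group plays no role.

\begin{theorem}\label{curvature}
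There is a constant $C$ such that $|A|\leq C$ on every closed orientable embedded minimal surface of index one and genus three, in every spherical space form.
\end{theorem}

The proof in \cite{V}, which builds on work of Ritor\'e and Ros \cite{RR}, rescales by the injectivity radius. It must then compare this scale with the curvature of the surface. This is done through the classification of finite groups acting freely on $\mathbb{S}^3$, with several subcases for lens spaces, and through Ritor\'e's theorem on index one surfaces in flat manifolds \cite{Ri}.

We rescale only by $\max|A|$. The danger is that the ambient manifolds might collapse at this scale, and our main observation is that index one prevents this. Almost all of the total curvature lies in one intrinsic ball of radius comparable to $1/\max|A|$. After rescaling, this ball has a definite area, so the tube around it has a definite volume. The same estimate shows that the limit surface has total curvature exactly $-8\pi$, and this value is excluded by counting the fixed points of a point reflection. No case distinction on $M$ is needed.

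Several ingredients come from earlier work. Proposition \ref{tube} is a version of the rolling theorem, see \cite{Ho} and \cite[Proposition 3.1]{V}. A logarithmic cut-off is used in \cite[Lemma 3.4]{V} to show that no curvature is lost in a given non-collapsed limit. What is different in Lemma \ref{concentration} is that it holds before any limit is taken, so that it can be used to produce the limit. Proposition \ref{flat} is the borderline case of Ritor\'e's theorem. We claim no originality for it or for the classical ideas in its proof, namely the method of Hersch and Yang--Yau \cite{He,YY} and the point symmetry of hyperelliptic minimal surfaces \cite{Me}. All three statements are proved below. As in \cite{V}, the constant $p_0$ is not effective.

\section{Preliminaries}

\subsection{Morse index}
Let $\Sigma$ be a minimal surface with unit normal $N$ in a $3$-manifold. We write $K$ for its Gauss curvature, $|U|$ for the area of $U\subset\Sigma$, and $B_r(x)$ for its \emph{intrinsic} balls. The index of $\Sigma$ is the largest dimension of a space of compactly supported functions on which
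\[
I(f)=\int_\Sigma|\nabla f|^2-\big(\mathrm{Ric}(N,N)+|A|^2\big)f^2
\]
is negative definite. We use Schoen's estimate for stable surfaces in the following form.

\begin{theorem}[\cite{S}, \cite{RST}]\label{schoen}
There is a universal constant $R_0\geq1$ with the following property. Let $\Sigma$ be a complete two-sided minimal surface in a complete $3$-manifold with sectional curvatures in $[-1,1]$. If $0<r\leq1$ and $I\geq0$ on $C_c^\infty(B_r(x))$, then $r\,|A|(x)<R_0$.
\end{theorem}

We also need Hersch's argument, including its equality case. Recall that the measure $|\nabla f|^2\,d\mathrm{area}$ depends only on the conformal structure.

\begin{lemma}\label{hersch}
Let $\mu$ be a non-zero finite measure without atoms on a closed Riemann surface $\overline S$. Assume that $Q(f)=\int|\nabla f|^2-\int f^2\,d\mu$ has index at most one on $C^\infty(\overline S)$. If $\phi:\overline S\to\mathbb{S}^2$ is holomorphic of degree $d\geq1$, then $\mu(\overline S)\leq8\pi d$. If equality holds, then $\mu=|\nabla\phi|^2\,d\mathrm{area}$ after composing $\phi$ with a M\"obius transformation.
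\end{lemma}

\begin{proof}
We have $Q(1)<0$, and the $Q$-orthogonal complement of the constants is $W=\{f:\int f\,d\mu=0\}$. Hence $Q\geq0$ on $W$. By Hersch's balancing lemma \cite{He,LY}, every finite measure without atoms on $\mathbb{S}^2$ has a M\"obius image with centre of mass at the origin. So we may assume that the coordinates $\phi_1,\phi_2,\phi_3$ lie in $W$, and then
\[
0\leq\sum_iQ(\phi_i)=8\pi d-\mu(\overline S).
\]
In case of equality each $Q(\phi_i)$ vanishes. Then $\phi_i$ is $Q$-orthogonal to $W$ as well as to the constants, hence to all smooth functions. Since $|\phi|=1$, for every smooth $f$ we get
\[
0=\sum_iQ(\phi_i,f\phi_i)=\int f|\nabla\phi|^2-\int f\,d\mu.\qedhere
\]
\end{proof}

\subsection{Spherical space forms}
A spherical space form $M=\mathbb{S}^3/G$ is orientable and has volume $2\pi^2/|\pi_1(M)|$. Let $\Sigma\subset M$ be a closed orientable minimal surface of index one. It is two-sided, and it is connected because each component is unstable. The potential in $I$ is $2+|A|^2$, and the Gauss equation reads $K=1-\frac12|A|^2$. If $\Sigma$ has genus $g$, the Gauss--Bonnet theorem gives
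\begin{equation}\label{GB}
\int_\Sigma|A|^2=2|\Sigma|+8\pi(g-1).
\end{equation}

\begin{lemma}\label{genus}
We have $g\leq3$. If $g=3$, then $\int_\Sigma|K|\leq12\pi$.
\end{lemma}

\begin{proof}
Every closed Riemann surface of genus $g$ has a non-constant meromorphic function of degree at most $\lfloor(g+3)/2\rfloor$ \cite[Chapter 2]{GH}. By \eqref{GB} and Lemma \ref{hersch},
\[
8\pi(g-1)<\int_\Sigma(2+|A|^2)\leq8\pi\Big\lfloor\frac{g+3}{2}\Big\rfloor.
\]
Thus $g\leq(g+3)/2$, that is, $g\leq3$. The second claim follows because $|K|\leq\frac12(2+|A|^2)$.
\end{proof}

Limits of rescaled space forms are provided by the following case of the Cheeger--Gromov compactness theorem.

\begin{theorem}[\cite{CGT}, \cite{Ha}]\label{CG}
Let $(M_j,x_j)$ be complete pointed $3$-manifolds of constant curvature tending to zero. Suppose that the balls of some fixed radius about $x_j$ have volume bounded away from zero. Then a subsequence converges, in the smooth pointed sense, to a complete flat $3$-manifold.
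\end{theorem}

\subsection{Non-compact flat space forms}
We recall two classical facts.
\begin{itemize}
\item (Huber and Cohn-Vossen, see \cite{Hu}.) A complete connected orientable surface $S$ with $\int_S|K|<\infty$ is conformally a closed Riemann surface minus a finite set, and $\int_SK\leq2\pi\chi(S)$.
\item (Osserman \cite[\S9]{O}.) Let $\eta$ be a nowhere vanishing holomorphic $1$-form on a punctured disc. If $\int|\eta|=\infty$ along every path tending to the puncture, then $\eta$ has a pole there.
\end{itemize}

\begin{proposition}\label{flat}
Let $F=\mathbb{R}^3/\Gamma$ be a complete non-compact flat manifold. Let $S\subset F$ be a connected, orientable, two-sided, properly embedded minimal surface of index at most one. Then $\int_SK\neq-8\pi$.
\end{proposition}

\begin{proof}
Suppose that $\int_SK=-8\pi$, or equivalently $\int_S|A|^2=16\pi$.

\smallskip
\noindent\emph{Step 1: $S$ is a punctured surface of genus two.}
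First, $S$ is not compact. Otherwise take points of $F$ whose distance to $S$ tends to infinity. They yield open balls in $\mathbb{R}^3$, with radii tending to infinity, that miss the preimage $\widehat S$ of $S$ and touch it in a fixed compact set. In the limit an open half-space misses $\widehat S$ and touches it. By the maximum principle $S$ is flat, a contradiction.

Therefore $S=\overline S\setminus E$ conformally, with $E$ finite and non-empty. If $\overline S$ has genus $\gamma$, then $-4\leq\chi(S)\leq1-2\gamma$, so $\gamma\leq2$. In particular there is a holomorphic map $\phi:\overline S\to\mathbb{S}^2$ of degree two. Let $\mu=|A|^2\,d\mathrm{area}$, a measure of mass $16\pi$ on $\overline S$. Using logarithmic cut-offs at $E$, we see that the form $Q$ of Lemma \ref{hersch} has index at most one on $C^\infty(\overline S)$. We are in the equality case of that lemma, so after a M\"obius transformation
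\begin{equation}\label{equality}
|\nabla\phi|^2=|A|^2\quad\text{on }S.
\end{equation}
If $\gamma\leq1$, we could have chosen $\phi$ to be branched at any given point, for instance at one where $A\neq0$. This contradicts \eqref{equality}, so $\gamma=2$.

\smallskip
\noindent\emph{Step 2: the Gauss map is $\phi$.}
Lift the inclusion to an immersion $X:\widetilde S\to\mathbb{R}^3$ of the universal cover, with Gauss map $N$. The maps $N$ and $\phi$ are weakly conformal, and by \eqref{equality} they induce the same metric on $\widetilde S$. Hence they differ by an element of $O(3)$ near a point where $A\neq0$, and by analyticity they do so everywhere. Thus $N$ descends to $S$.

Let $\Lambda\subset\Gamma$ be the image of $\pi_1(S)$. As $S$ is two-sided, the linear part of each element of $\Lambda$ fixes every value of $N$. So $\Lambda$ is a discrete group of translations, and it has rank at most two because $F$ is not compact. The map $X$ descends to
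\[
X:S\to\mathbb{R}^3/\Lambda,
\]
which is injective since it lifts the inclusion $S\subset F$.

\smallskip
\noindent\emph{Step 3: a point reflection with too many fixed points.}
Orient $S$ so that the stereographic projection $z$ of $N$ is meromorphic. By Step 2 it extends to $\overline S$ with degree two. After a rotation, its two poles are distinct and lie outside $E$. Then $\overline S$ is a curve $w^2=P(z)$ with $\deg P=6$, and its holomorphic $1$-forms are $(az+b)\,dz/w$. The form $dz/w$ has simple zeros at the poles of $z$ and no other zeros.

The Weierstrass representation reads
\[
dX=\mathrm{Re}\,\big[(1-z^2,\;i(1+z^2),\;2z)\,\eta\big],
\]
where $\eta$ is a holomorphic $1$-form on $S$, and the line element is $(1+|z|^2)|\eta|$. Since $X$ is an immersion, $\eta$ has double zeros at the poles of $z$ and no other zeros. Since $S$ is complete, $\eta$ has a pole at each point of $E$. Consequently $(dz/w)^2/\eta$ is a holomorphic $1$-form on $\overline S$ whose zero set is exactly $E$. Writing it as $(az+b)\,dz/w$, we find that $E$ is a single fibre of $z$ and that
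\[
\eta=\frac{dz}{(az+b)\,w}.
\]

The involution $\iota(z,w)=(z,-w)$ therefore preserves $S$ and satisfies $\iota^*dX=-dX$. Hence $X+X\circ\iota$ is a constant $c\in\mathbb{R}^3/\Lambda$. The six fixed points of $\iota$ lie in different fibres of $z$, so at least five of them are in $S$. Their images under $X$ are five distinct solutions of $2y=c$ in $\mathbb{R}^3/\Lambda$. But this equation has only $2^{\operatorname{rank}\Lambda}\leq4$ solutions.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $\Sigma$ is a closed orientable embedded minimal surface of index one and genus three in a spherical space form $M$. We set $\rho=\max_\Sigma|A|$. By \eqref{GB},
\begin{equation}\label{rho}
\rho>1\qquad\text{and}\qquad\rho^2|\Sigma|\geq16\pi.
\end{equation}

\begin{proposition}\label{tube}
The map $\Phi(x,t)=\exp_x(tN(x))$ embeds $\Sigma\times[-\frac1{2\rho},\frac1{2\rho}]$ in $M$. The tube over an open set $U\subset\Sigma$ has volume at least $|U|/(2\rho)$.
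\end{proposition}

\begin{proof}
If $\pm k$ are the principal curvatures, the Jacobian of $\Phi$ is
\[
J=\cos^2t-k^2\sin^2t=1-(1+k^2)\sin^2t.
\]
Since $1+k^2\leq\frac32\rho^2$, on the given range $J>\frac12$, and $\partial J/\partial|t|<0$ for $t\neq0$. It remains only to prove injectivity.

Suppose it fails. As $\Sigma$ is compact and embedded and $\Phi$ is a local diffeomorphism, there is a least $\tau\in(0,\frac1{2\rho}]$ such that two distinct points of $\Sigma\times[-\tau,\tau]$ have the same image $y$. Take small disjoint neighbourhoods of these points and intersect them with $\{|t|<\tau\}$. By the choice of $\tau$, the images under $\Phi$ are disjoint open sets $D_1,D_2$. Both have $y$ in their closure, so their boundaries are smooth near $y$ and tangent at $y$.

In normal coordinates at $y$, write these boundaries as graphs $f_1\leq f_2$ over the common tangent plane, with $D_1$ below and $D_2$ above. Because $\partial J/\partial|t|<0$, the mean curvature vector of $\partial D_i$ is non-zero and points out of $D_i$. Thus $\Delta f_1(0)>0>\Delta f_2(0)$. This is impossible, since $f_2-f_1$ has a minimum at $0$.
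\end{proof}

The next lemma is the key estimate. The constant $R_0$ is that of Theorem \ref{schoen}.

\begin{lemma}\label{concentration}
Suppose that $\rho\geq R_0$, and let $x$ be a point with $|A|(x)=\rho$. Then for every $R>R_0$,
\[
\bigg|\,8\pi+\int_{B_{R/\rho}(x)}K\,\bigg|\leq\frac{7\pi}{\log(R/R_0)}.
\]
\end{lemma}

\begin{proof}
We begin with a classical bound on area growth. Write the area element of $\Sigma$ in geodesic polar coordinates about $x$ as $h(r,\theta)\,dr\,d\theta$, where $0<r<c(\theta)$ and $c(\theta)$ is the distance to the cut point. From $h_{rr}=-Kh$, $h(0,\theta)=0$ and $h_r(0,\theta)=1$ we get
\[
h(r,\theta)\leq r\bigg(1+\int_0^{c(\theta)}|K|\,h\,ds\bigg).
\]
Integrating in $\theta$ and using Lemma \ref{genus},
\begin{equation}\label{growth}
\int_{\{\theta:\,c(\theta)>r\}}h(r,\theta)\,d\theta\leq r\bigg(2\pi+\int_\Sigma|K|\bigg)\leq14\pi r.
\end{equation}

By Theorem \ref{schoen}, there is $f\in C_c^\infty(B_{R_0/\rho}(x))$ with $I(f)<0$. Let $u$ equal $0$ on $B_{R_0/\rho}(x)$, equal $1$ outside $B_{R/\rho}(x)$, and equal $\log(\rho r/R_0)/\log(R/R_0)$ in between. The functions $f$ and $u$ have disjoint supports and $\Sigma$ has index one, so $I(u)\geq0$. Together with \eqref{growth} this gives
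\[
2\int_{\Sigma\setminus B_{R/\rho}(x)}|K|\leq\int_\Sigma(2+|A|^2)u^2\leq\int_\Sigma|\nabla u|^2\leq\frac{14\pi}{\log(R/R_0)}.
\]
The lemma follows because $\int_\Sigma K=-8\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curvature}]
Suppose there are surfaces $\Sigma_j\subset M_j$ as above with $\rho_j=\max|A|=|A|(x_j)\to\infty$. Multiply the metric of $M_j$ by $\rho_j^2$. In the new metric $M_j$ has curvature $\rho_j^{-2}$, and on $\Sigma_j$ we have $|A|\leq1=|A|(x_j)$ and $K\geq-\frac12$. By Proposition \ref{tube}, the tube of radius $\frac12$ about $\Sigma_j$ is embedded, and its part over $U\subset\Sigma_j$ has volume at least $|U|/2$. For large $j$, Lemma \ref{concentration} becomes
\begin{equation}\label{scaled}
\bigg|\,8\pi+\int_{B_R(x_j)}K\,\bigg|\leq\frac{7\pi}{\log(R/R_0)}\qquad\text{for all }R>R_0.
\end{equation}

Take $R=eR_0$ in \eqref{scaled}. Then $\int_{B_R(x_j)}K\leq-\pi$, so $|B_R(x_j)|\geq2\pi$. The tube over this ball has volume at least $\pi$, and it lies within distance $eR_0+1$ of $x_j$ in $M_j$. By Theorem \ref{CG}, a subsequence of $(M_j,x_j)$ converges to a complete flat manifold $(F,x_\infty)$. The limit is not compact. Otherwise it would be diffeomorphic to $M_j$ for large $j$, whereas a closed flat manifold has infinite fundamental group.

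Since $|A|\leq1$, each $\Sigma_j$ is locally a union of graphs of uniform size, and the minimal surface equation bounds all their derivatives. The embedded tube keeps different sheets a uniform distance apart. Hence a further subsequence converges smoothly on compact sets, with multiplicity one, to a properly embedded minimal surface in $F$. Let $S$ be its component through $x_\infty$.

Each compact domain of $S$ is a smooth limit of diffeomorphic domains in $\Sigma_j$. It follows that $S$ is orientable and two-sided. It also has index at most one, since a two-dimensional space of compactly supported functions on which $I$ is negative definite could be transplanted to $\Sigma_j$. Finally, for fixed $R$ the balls $B_R(x_j)\subset\Sigma_j$ converge to $B_R(x_\infty)\subset S$. Letting $j\to\infty$ and then $R\to\infty$ in \eqref{scaled}, we obtain $\int_SK=-8\pi$. This contradicts Proposition \ref{flat}.
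\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{genus} we only have to exclude genus three. If $M$ contains a surface $\Sigma$ of genus three as in the statement, then Proposition \ref{tube}, inequality \eqref{rho} and Theorem \ref{curvature} give
\[
\frac{2\pi^2}{|\pi_1(M)|}=\mathrm{vol}(M)\geq\frac{|\Sigma|}{2\rho}\geq\frac{8\pi}{\rho^3}\geq\frac{8\pi}{C^3}.
\]
So any integer $p_0>\frac{\pi}{4}C^3$ has the required property.
\end{proof}

\end{document}
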